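\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}_0}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Higher sumsets and the density at the two ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{Primary 11B13; Secondary 11B05, 11D07}
\keywords{Sumsets, Frobenius problem, Mann's theorem}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A$ be a set of $n$ integers with $\min(A)=0$, $\max(A)=l$, and
$\gcd(A)=1$. By results of Granville--Walker and of Lev, for $m\ge l-n+2$ the
sumset $mA$ is made up of a fixed head, a translate of a fixed tail, and a
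block of consecutive integers. We show that this is so as soon as
$m\ge\mu+1$, where $\mu$ is, essentially, the largest average gap of an
initial or a final segment of $A$. No other assumption is made, and $\mu$ can
be as small as $(l-1)/(n-2)$. If $1,l-1\in A$, we obtain the best possible
bound $m\ge\mu$; this is a two-sided form of Mann's density theorem. The
general case rests on an extension of Mann's theorem to numerical semigroups.
\end{abstract}

\maketitle

\section{Background, motivation, and the main results}

Throughout, $A=\{a_0,a_1,\dotsc,a_{n-1}\}$ is a set of $n\ge3$ integers with
  $$ 0=a_0<a_1<\dotsb<a_{n-1}=l \quad\text{and}\quad \gcd(A)=1, $$
and $A':=l-A$ is its reflection. We write $mA$ for the set of all sums of $m$
elements of $A$, repetitions allowed, with $0A:=\{0\}$. The union of these
sumsets is a semigroup $\cS$, and the complement $\cE$ of $\cS$ in the set
$\N$ of nonnegative integers is finite. Let $\cS'$ and $\cE'$ be the
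corresponding objects for $A'$. All intervals below are intervals of integers.

If $g\in mA$, then $g\in\cS$ and $ml-g\in\cS'$. Nathanson~\cite{N} proved
that for $m\ge l^2(n-1)$ these two necessary conditions are also sufficient:
\begin{equation}\label{e:str}
  mA=[0,ml]\stm\big(\cE\cup(ml-\cE')\big).
\end{equation}
After improvements by several authors, among them Granville and
Shakan~\cite{GS}, the bound was brought down to $m\ge l-n+2$ by Granville and
Walker~\cite{GW}. Lev reproved their result and supplemented it with a sharp
estimate for the distance between the two excluded sets. We quote the
estimate in the form in which it appears in his proof, with the convention
$\max(\varnothing)=-1$.

\begin{theorem}[Granville--Walker~\cite{GW}, Lev {\cite[Theorem~3]{L}}]
\label{t:lev}
If $m\ge M:=l-n+2$, then \eqref{e:str} holds. Furthermore, if
$l-1=k(n-2)+r$ with integers $k\ge1$ and $r\in[0,n-3]$, then
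\begin{equation}\label{e:block}
  \big(ml-\max(\cE')\big)-\max(\cE)\ge(m-k)l+k(n-1-r)+2.
\end{equation}
\end{theorem}

The bound $M$ cannot be lowered in terms of $l$ and $n$ alone, but the sets
which require it are very special. Lev~\cite[Theorem~4]{L} showed that for
$n\ge6$ and
\begin{equation}\label{e:levrange}
  m\ge\max\Big\{l-\frac32\,n+\frac92,\ \frac23\,(l-n+2)\Big\},
\end{equation}
equality \eqref{e:str} fails exactly when one of $A$ and $A'$ contains $1$
and is contained in $\{0,1\}\cup[m+2,l]$.

Bounds which take the shape of $A$ into account have come from the study of
monomial curves. A theorem of L'vovsky~\cite{Lv} implies that \eqref{e:str}
holds for $m\ge d_1+d_2-1$, where $d_1\ge d_2$ are the two largest of the
differences $a_{i+1}-a_i$. For this implication, and for better bounds under
additional assumptions, see the recent paper of Hoa and Tien~\cite{HT}. When
$1,l-1\in A$, Hellus, Hoa, and St\"uckrad~\cite{HHS} give a bound in terms of
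$d_1$ and the lengths of the two blocks of consecutive integers at the ends
of $A$.

Our aim is to replace the largest gaps by average gaps. Let $\mu=\mu(A)$ be
the smallest positive integer such that
\begin{equation}\label{e:mu}
  a_{j+1}\le j\mu+1 \quad\text{and}\quad l-a_{n-2-j}\le j\mu+1,
                                                  \qquad 1\le j\le n-2.
\end{equation}
The second group of inequalities is the first one written for $A'$. Taking
$j=n-2$ we see that $\mu\ge(l-1)/(n-2)\ge k$.

\begin{theorem}\label{t:main}
For every integer $m\ge\mu(A)+1$ we have
  $$ mA=[0,ml]\stm\big(\cE\cup(ml-\cE')\big). $$
Moreover, \eqref{e:block} holds, so that $\cE$ and $ml-\cE'$ are separated by
a nonempty block of consecutive elements of $mA$.
\end{theorem}

If both $\cE$ and $\cE'$ are empty, then one more summand can be saved.

\begin{theorem}\label{t:two}
If $1\in A$ and $l-1\in A$, then $mA=[0,ml]$ for every integer $m\ge\mu(A)$.
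Equivalently, if each of $A$ and $l-A$ has at least $x/m$ elements in $[1,x]$
for all $x\in[1,l]$, then $mA=[0,ml]$.
\end{theorem}

Under the same assumption, Mann's theorem~\cite{M} shows that $mA$ contains
$[0,l]$ and $[(m-1)l,ml]$. The point of Theorem~\ref{t:two} is that nothing
is missing in between.

Theorem~\ref{t:two} is best possible, and hence the bound of
Theorem~\ref{t:main} can be lowered by at most $1$. To see this, fix integers
$\nu\ge2$ and $j,s\ge1$, let $c:=j\nu+1$, and consider
  $$ A:=\{0,c,2c,\dotsc,sc\}+[0,j]. $$
This set is symmetric, and from $a_{q(j+1)+i}=qc+i$ $(0\le i\le j)$ we get
$\mu(A)=\nu$. Both $\cE$ and $\cE'$ are empty, but $c-1\notin(\nu-1)A$. For
large $j$ and $s$ the ratio of $\mu$ to $l/n$ is arbitrarily close to $1$, so
our bounds remain sharp at the very bottom of their range. (For a union of
two intervals, as in the case $s=1$, the exact threshold was already known;
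see \cite[Proposition~4.1]{La}, which is based on~\cite{HHS}.)

Let us compare $\mu$ with the earlier bounds. From $a_{j+1}\le l-(n-2-j)$ we
obtain $(a_{j+1}-1)/j\le(l-n+1)/j+1$. Thus $\mu\le M$ always, and
$\mu+1\le M$ unless $l\le n$, or one of $A$ and $A'$ has the form
$\{0,a\}\cup[l-n+3,l]$; only for these sets can Theorem~\ref{t:lev} give
more than Theorem~\ref{t:main}. Similarly, $a_{j+1}\le d_1+jd_2$ yields
$\mu\le d_1+d_2-1$. The gain can be arbitrarily large. For instance, let
$d\ge2$ and $l=3sd$, and let $A$ consist of $1$, $l-1$, and the multiples of
$d$ in $[0,sd]\cup[2sd,3sd]$. Then $\mu\le 2d$ for every $s$, whereas $M$ and
the bounds of \cite{Lv} and~\cite{HHS} grow linearly with $s$.

Read backwards, Theorem~\ref{t:main} is a stability result with no
restriction such as~\eqref{e:levrange}.

\begin{corollary}\label{c:stab}
Suppose that \eqref{e:str} fails for some $m\ge2$. Then there is an integer
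$j\in[1,n-2]$ with $j(m-2)\le l-n$ such that one of $A$ and $A'$ has at most
$j$ elements in the interval $[1,j(m-1)+1]$. In particular, if
$m>\frac12(l-n)+2$, then one of $A$ and $A'$ is contained in
$\{0,a\}\cup[m+1,l]$ for some $a$.
\end{corollary}

Indeed, Theorem~\ref{t:main} gives $\mu>m-1$, so that, after a reflection if
necessary, there is $j$ with $j(m-1)+2\le a_{j+1}\le l-(n-2-j)$. Unlike Lev's
theorem, the corollary provides only a necessary condition for failure.

The main ingredient of Theorem~\ref{t:main} is a version of Mann's theorem
for sets which need not contain $1$. Such a set has Schnirelmann density
zero, and the semigroup that it generates can be sparse over a long initial
stretch. We show that each sumset agrees with the semigroup up to some point,
and has the expected density from that point on.

\begin{theorem}\label{t:mann}
Let $\nu\ge1$ be an integer, and let $B=\{0=b_0<b_1<b_2<\dotsb\}$ be an
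infinite set of integers with $\gcd(B)=1$ and $b_{j+1}\le j\nu+1$ for all
$j\ge1$. Denote by $S$ the semigroup generated by $B$. Then $\nu B=S$, and
for each $h\in[1,\nu-1]$ there is an integer $\xi\ge0$ such that
\begin{equation}\label{e:mann}
  S\cap[0,\xi)\seq hB \quad\text{and}\quad
  |hB\cap[\xi,\xi+t)|>\frac{ht}\nu \quad\text{for all } t\ge1.
\end{equation}
\end{theorem}

We expect that \eqref{e:str} holds with $m=\mu(A)$ for every set $A$, but we
have not been able to prove this without the assumption $1,l-1\in A$.

Section~\ref{s:tools} contains the tools. Theorems \ref{t:mann},
\ref{t:main}, and~\ref{t:two} are proved in Sections \ref{s:mann},
\ref{s:main}, and~\ref{s:two}, respectively. Apart from the
estimate~\eqref{e:block}, which is taken from Theorem~\ref{t:lev}, the proofs
are self-contained.

\section{The tools}\label{s:tools}

For a set $X\seq\N$ and an integer $t$ we write
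  $$ X(t):=|X\cap[0,t)|. $$
Notice that $0$ is counted while $t$ is not, and that $X(t)=0$ for $t\le0$.

The construction in the following lemma is the transform used by
Dyson~\cite{D} in his proof of Mann's theorem; see also
\cite[Chapter~I]{HR}. We need to keep track of where the individual elements
go.

\begin{lemma}\label{l:dyson}
Let $W,B\seq\N$, where $B$ is infinite and $0\in B$. Then there is a set $C$
with $W\seq C\seq W+B$ such that the following hold for every integer
$t\ge1$:
\begin{itemize}
\item[(i)] $C(t)\le W(t)+B(t)-1$;
\item[(ii)] there is a positive element $q\in B$ such that
  $(C+q)\cap[0,t)\seq C$, and at least $B(q)-1$ elements of $C\cap[0,t)$ lie
  outside $W\cup(C+q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $W_0:=W$ and $B_0:=B$. At step $e=0,1,2,\dotsc$, if $e\in W_e$,
then let
  $$ W_{e+1}:=W_e\cup(e+B_e),\qquad B_{e+1}:=\{b\in B_e\colon e+b\in W_e\}; $$
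otherwise let $W_{e+1}:=W_e$ and $B_{e+1}:=B_e$. Let $C$ be the union of the
sets $W_e$. All sets $B_e$ contain $0$, and the identity $(e+b)+b'=(e+b')+b$
shows that $W_{e+1}+B_{e+1}\seq W_e+B_e$. Hence $W\seq C\seq W+B$. The
integers added at step $e$ exceed $e$, so that $e\in C$ if and only if
$e\in W_e$.

If $b\in B_e\stm B_{e+1}$, we say that $b$ is \emph{sent} to the element
$e+b\in W_{e+1}\stm W_e$. This defines a bijection from a subset of
$B\stm\{0\}$ onto $C\stm W$ which does not decrease any element, and (i)
follows.

For (ii), let $q$ be the smallest positive element of $B$ which is not sent
into $[0,t)$; it exists since $B$ is infinite. If $e\in C$ and $e+q<t$, then
$q$ cannot have been sent anywhere at the steps $0,\dotsc,e$. Thus
$q\in B_{e+1}$, which means that
\begin{equation}\label{e:early}
  e+q\in W_e.
\end{equation}
This proves that $(C+q)\cap[0,t)\seq C$. Each of the $B(q)-1$ positive
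elements $b<q$ of $B$ is sent, at some step $e'$, to an integer $e'+b<t$
outside $W_{e'}$, and so outside $W$. If we had $e'+b=e+q$ with $e\in C$,
then $e<e'$, and \eqref{e:early} would give $e'+b\in W_{e'}$. Therefore
$e'+b\notin C+q$.
\end{proof}

In the situation of (ii), the set $(C+q)\cap[0,t)$ is a subset of $C$ with
$C(t-q)$ elements. Consequently,
\begin{equation}\label{e:window}
  C(t)-C(t-q)\ge B(q)-1+\big|(W\cap[0,t))\stm(C+q)\big|.
\end{equation}

The lower bound in the next corollary is a form of Mann's theorem. It is
important for us that it comes together with the upper bound. A function
$\varphi$ on the positive integers is \emph{subadditive} if
$\varphi(x+y)\le\varphi(x)+\varphi(y)$ for all $x$ and $y$.

\begin{corollary}\label{c:sub}
Let $W,B\seq\N$ with $0\in B$, let $T\ge1$ be an integer, and let $\varphi$
be subadditive. If $W(t)+B(t)-1\ge\varphi(t)$ for all $t\in[1,T]$, then there
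is a set $C\seq W+B$ with
  $$ \varphi(t)\le C(t)\le W(t)+B(t)-1,\qquad t\in[1,T]. $$
\end{corollary}

\begin{proof}
Only the integers below $T$ matter, so we may adjoin $[T,\infty)$ to $B$,
take $C$ from Lemma~\ref{l:dyson}, and at the end intersect $C$ with $[0,T)$.
The upper bound is (i). For the lower bound we use induction on $t$, with $q$
as in (ii). The set $C+q$ has no elements below $q$. Hence, if $q\ge t$, then
\eqref{e:window} gives $C(t)\ge B(t)-1+W(t)\ge\varphi(t)$, and if $q<t$, then
it gives
  $$ C(t)\ge C(t-q)+B(q)-1+W(q)\ge\varphi(t-q)+\varphi(q)\ge\varphi(t). $$
This completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{t:mann}}\label{s:mann}

If $\nu=1$, then $B=\N$; we thus assume that $\nu\ge2$. Let $a:=b_1$, so that
$a\le b_2-1\le\nu$, and let $\delta:=|\N\stm S|$. For $h\in[1,\nu]$ and
integer $t\ge0$ put
  $$ f_h(t):=(hB)(t)-\frac{ht}\nu, $$
and call $t$ \emph{$h$-complete} if $S\cap[0,t)\seq hB$. We prove, by
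induction on $h\in[1,\nu]$, the following statement.

\smallskip
\begin{itemize}
\item[$(*)_h$] If $t$ is not $h$-complete, then there is $t'\in[0,t)$ with
  $f_h(t')\le f_h(t)$, the inequality being strict if $h<\nu$.
\end{itemize}

\subsection{Reduction to $(*)_h$}
Suppose that $(*)_h$ holds. If $t$ is $h$-complete, then
\begin{equation}\label{e:complete}
  f_h(t)=S(t)-\frac{ht}\nu\ge\Big(1-\frac h\nu\Big)t-\delta.
\end{equation}
Applying $(*)_h$ repeatedly, we conclude that $f_h(t)\ge-\delta$ for all
$t\ge0$. For $h=\nu$ this says that $\nu B$ misses at most $\delta$
nonnegative integers, whence $\nu B=S$.

Let $h<\nu$. Since $\nu f_h$ is integer-valued and bounded from below, $f_h$
attains its minimum. By $(*)_h$, every point of minimum is $h$-complete, and
by \eqref{e:complete} there are only finitely many such points. The largest
of them, $\xi$, satisfies~\eqref{e:mann}.

\subsection{The induction}
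Let first $h=1$. If $t$ is not $1$-complete, then $t>b_1$, and so
$b_j<t\le b_{j+1}$ with some $j\ge1$. Now $B(t)=j+1$ and
$t\le j\nu+1<(j+1)\nu$, which gives $f_1(t)>0=f_1(0)$.

Let now $2\le h\le\nu$ and $W:=(h-1)B$. By the induction hypothesis and the
reduction above, there is $\xi\ge0$ with
\begin{equation}\label{e:ind}
  W(\xi)=S(\xi) \quad\text{and}\quad
  W(\xi+u)-W(\xi)>\frac{(h-1)u}\nu \quad\text{for all } u\ge1.
\end{equation}
Take $C$ from Lemma~\ref{l:dyson}. As $W\seq C\seq hB\seq S$, these four sets
agree on $[0,\xi)$. Suppose that $t$ is not $h$-complete; in particular,
$t>\xi$. Let $q$ be as in part (ii) of the lemma, and write $q=b_{j+1}$, so
that $B(q)-1=j\ge0$. There are three cases to consider.

\subsection{The case where $j\ge1$ and $t<\xi+q$}
We have $C(t)\ge W(t)+j$ by the lemma, and $j\ge(q-1)/\nu\ge(t-\xi)/\nu$.
Hence, by~\eqref{e:ind},
  $$ (hB)(t)-(hB)(\xi)\ge W(t)-W(\xi)+j>\frac{h(t-\xi)}\nu, $$
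and we can take $t':=\xi$.

\subsection{The case where $j\ge1$ and $t\ge\xi+q$}
The set $C+q$ has exactly $C(\xi)=W(\xi)$ elements below $\xi+q$. Therefore
\eqref{e:window} and \eqref{e:ind} give
  $$ |hB\cap[t-q,t)|\ge C(t)-C(t-q)\ge j+W(\xi+q)-W(\xi)
                                             >j+\frac{(h-1)q}\nu. $$
If $q\le j\nu$, then the right-hand side is at least $hq/\nu$. Otherwise
$q=j\nu+1$. The right-hand side then exceeds $hj$, so that the left-hand
side, being an integer, is at least
  $$ hj+1=\frac{hq}\nu+\Big(1-\frac h\nu\Big). $$
In both cases $t':=t-q$ is as required.

\subsection{The case where $j=0$}
Here $q=a$. Let $0=w_0<w_1<\dotsb<w_{a-1}$ be the smallest elements of $S$ in
the residue classes modulo $a$; these are the elements $w\in S$ with
$w-a\notin S$. If $w_i$ is written as a sum of positive elements of $B$, then
every nonempty partial sum $w$ satisfies $w-a\notin S$ too, and so is one of
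$w_1,\dotsc,w_i$. It follows that $w_i\in iB$.

Thus $w_i\in W\seq C$ whenever $i<h$. Since $(C+a)\cap[0,t)\seq C$, the set
$C$ contains all elements of $S\cap[0,t)$ congruent to one of these $w_i$.
But $t$ is not $h$-complete, and we conclude that $h<a$ and $w_h<t$.

Let $t'$ be the integer with $t'\equiv t\pmod a$ and $w_h-a<t'\le w_h$. As
$w_h>a$, we have $0<t'<t$. For each $i<h$, the interval $[t',t)$ contains
$(t-t')/a$ integers congruent to $w_i$. They exceed $w_i-a$, hence belong to
$S$, and hence to $C$. The interval also contains $w_h\in hB$. Consequently,
  $$ |hB\cap[t',t)|\ge\frac{h(t-t')}a+1>\frac{h(t-t')}\nu; $$
that is, $f_h(t')<f_h(t)$. This establishes $(*)_h$ and proves
Theorem~\ref{t:mann}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The validity of \eqref{e:block} does not depend on $m$, as the term $ml$
cancels. The second assertion therefore follows from the first one,
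Theorem~\ref{t:lev}, and the inequality $m>\mu\ge k$.

To prove the first assertion, we assume that $g\in\cS$ and
$g':=ml-g\in\cS'$, while $g\notin mA$, and derive a contradiction. As in
\cite{GS,GW,L}, we work modulo $l$ and use the symmetry between $A$ and $A'$.
Here, however, the two ends are used simultaneously: each supplies a set of
residues, and the two sets are combined by the box principle.

\subsection{The residues supplied by one end}
Let $\nu:=m-1$, so that \eqref{e:mu} holds with $\nu$ in place of $\mu$, and
let $L:=\{0,l,2l,\dotsc\}$. The elements $0=b_0<b_1<\dotsb$ of the set
$B:=A+L$ satisfy $b_{j+1}\le j\nu+1$ for all $j\ge1$. For $j\le n-2$ this is
our assumption. For $j=n-1$ it follows from $b_n=l+a_1$ and $a_1\le\nu$. For
$j\ge n$ it follows by induction from $b_{j+1}=b_{j+1-(n-1)}+l$ and
$l\le(n-1)\nu$. Thus, Theorem~\ref{t:mann} applies to $B$, with $S=\cS$.

We claim that for any integer $h\ge0$,
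\begin{equation}\label{e:count}
  \text{if } x\in\cS\stm(hA+L), \quad\text{then}\quad
  |(hA+L)\cap[x,x+l)|>\frac{hl}\nu.
\end{equation}
This is clear for $h=0$. If $h\ge1$, then $hA+L=hB$. Since $x\in\cS\stm hB$,
Theorem~\ref{t:mann} shows that $h<\nu$, and that there is $\xi\le x$ with
$|hB\cap[\xi,\xi+l)|>hl/\nu$. It remains to notice that $|hB\cap[u,u+l)|$ is
a nondecreasing function of $u$, because $hB+l\seq hB$.

Of course, \eqref{e:count} holds also with $A'$ and $\cS'$ in place of $A$
and $\cS$.

\subsection{Sharing the summands between the two ends}
For an integer $y\ge0$ let
  $$ \cS_y:=\{v\colon v\in uA \text{ and } ul-v\le y
                                \text{ for some integer } u\ge0\}, $$
and define $\cS'_y$ in the same way, using $A'$. These sets grow with $y$ and
are closed under the addition of $l$. Since $g\notin mA$, and therefore
$g'\notin mA'$, we have $g\notin\cS_{g'}$ and $g'\notin\cS'_g$. Hence
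  $$ p(y):=\min(\cS\stm\cS_y) \quad\text{and}\quad
     p'(y):=\min(\cS'\stm\cS'_y) $$
define nondecreasing functions $p\colon[0,g']\to[0,g]$ and
$p'\colon[0,g]\to[0,g']$. The map $x\mapsto p(g'-p'(g-x))$ of the finite
interval $[0,g]$ into itself is nondecreasing, and so it has a fixed point
$x$. Letting $y':=g-x$, $x':=p'(y')$, and $y:=g'-x'$, we obtain nonnegative
integers with
\begin{equation}\label{e:fixed}
  x=p(y),\quad x'=p'(y'),\quad x+y'=g,\quad x'+y=g'.
\end{equation}
Put $h:=\lfloor(x+y)/l\rfloor$ and $h':=\lfloor(x'+y')/l\rfloor$. From
$x+y+x'+y'=ml$ we get
\begin{equation}\label{e:hh}
  h+h'\ge m-1=\nu.
\end{equation}

Every $v\in hA$ lies in $\cS_y$. If $v<x$, this follows from $x=p(y)$, and if
$v\ge x$, from $hl-v\le hl-x\le y$. Thus $hA+L\seq\cS_y$; in particular,
$x\notin hA+L$. The same applies at the other end, and \eqref{e:count}
and~\eqref{e:hh} yield
  $$ |\cS_y\cap[x,x+l)|+|\cS'_{y'}\cap[x',x'+l)|>\frac{(h+h')l}\nu\ge l. $$

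\subsection{Conclusion}
By the box principle, there are $v\in\cS_y\cap[x,x+l)$ and
$v'\in\cS'_{y'}\cap[x',x'+l)$ with $v-v'\equiv g\pmod l$. Choose $u,u'\ge0$
so that
  $$ v\in uA,\quad ul-v\le y,\qquad v'\in u'A',\quad u'l-v'\le y'. $$
The integer $z:=v+(u'l-v')$ lies in $(u+u')A$ and is congruent to $g$ modulo
$l$. By~\eqref{e:fixed},
  $$ z<x+l+y'=g+l $$
and
  $$ (u+u')l-z=(ul-v)+v'<y+x'+l=g'+l. $$
In view of the congruence, it follows that $g=z+il$ and
$g'=(u+u')l-z+i'l$ with integers $i,i'\ge0$. Adding up, we get
$m=u+u'+i+i'$. Hence $g=z+il\in(u+u'+i)A\seq mA$, a contradiction.

\section{Proof of Theorem~\ref{t:two}}\label{s:two}

If $m=1$, then $A=[0,l]$; we thus assume that $m\ge2$. As $a_1=1$, the
inequality $a_{j+1}\le jm+1$ holds for $j=0$ as well. Therefore
\begin{equation}\label{e:schn}
  A(u)\ge1+\Big\lceil\frac{u-1}m\Big\rceil,\qquad u\in[1,l],
\end{equation}
and similarly for $A'$. Conversely, \eqref{e:schn} with $u=a_{j+1}$ gives
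back $a_{j+1}\le jm+1$ for $0\le j\le n-2$, which explains why the two forms
of the theorem are equivalent.

In the previous section, one summand was lost to the rounding
in~\eqref{e:hh}. We recover it by cutting one copy of $A$ into two parts, and
giving one part to each end. The estimate that we need says, roughly, that
each of the remaining $m-1$ summands accounts for its share of the $l+1-n$
integers in $[0,l]\stm A$.

\begin{lemma}\label{l:stair}
Suppose that $m\ge2$ and \eqref{e:schn} holds. Then for all $h\in[0,m-1]$ and
$t\in[1,l-1]$,
  $$ |hA\cap[0,t)|+|(h+1)A\cap[t,l)|
                    \ge1+|A\cap[t,l)|+\frac h{m-1}\,(l+1-n). $$
\end{lemma}

We prove the lemma in the next three subsections, and then deduce the
theorem.

\subsection{Preliminaries}
For $i\in[0,m-1]$ let
  $$ \varphi_i(u):=1+\frac i{m-1}\,
                     \Big(u-\Big\lceil\frac um\Big\rceil\Big). $$
These functions are subadditive, since
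$\lceil x/m\rceil+\lceil y/m\rceil\le\lceil(x+y)/m\rceil+1$. Writing
$u-1=sm+\rho$ with $\rho\in[0,m-1]$, we find that
$\varphi_1(u)=1+s+\rho/(m-1)$, so that $A(u)\ge\varphi_1(u)$ for $u\in[1,l]$
by~\eqref{e:schn}. As $\varphi_i=\varphi_{i-1}+\varphi_1-1$,
Corollary~\ref{c:sub} and induction show that $(iA)(u)\ge\varphi_i(u)$ for
all $i\in[0,m-1]$ and $u\in[1,l]$.

Put $W:=hA$ and $\theta:=h/(m-1)$, so that $0\le\theta\le1$. It follows that
for any $B\seq\N$ and $u\in[1,l]$,
\begin{equation}\label{e:theta}
  \text{if } B(u)\ge\frac um, \quad\text{then}\quad
  W(u)+B(u)-1\ge\theta u+(1-\theta)B(u).
\end{equation}
Indeed, $B(u)\ge\lceil u/m\rceil$ gives $W(u)-1\ge\theta(u-B(u))$.

Let $f(u):=A(u)-u/m$, which is nonnegative on $[1,l]$, and let $c$ be a point
where $f$ attains its minimum on $[t,l]$. We treat separately the intervals
$[0,c)$ and $[c,l)$.

\subsection{The interval $[0,c)$}
Let $B$ be obtained from $A$ by removing the $\lfloor f(c)\rfloor$ largest
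elements of $A\cap[0,t)$. Since
$A(t)-\lfloor f(c)\rfloor\ge A(t)-f(t)=t/m>0$, this is possible, and
$0\in B$. We have $B(u)\ge u/m$ for all $u\in[1,c]$: for $u\ge t$ by the
choice of $c$, and for $u<t$ because $B(u)=\min\{A(u),B(t)\}$. Also,
$B(c)=\lceil c/m\rceil$.

By \eqref{e:theta}, Corollary~\ref{c:sub} applies with $T=c$ and
$\varphi(u)=\theta u+(1-\theta)\lceil u/m\rceil$. It provides a set
$C\seq(h+1)A$ with
  $$ C(c)\ge B(c)+\theta(c-B(c)) \quad\text{and}\quad
     C(t)\le W(t)+B(t)-1. $$
Subtracting, and using $B(c)-B(t)=|A\cap[t,c)|$ and $B(c)\le A(c)$, we obtain
\begin{equation}\label{e:first}
  |hA\cap[0,t)|+|(h+1)A\cap[t,c)|\ge1+|A\cap[t,c)|+\theta\,|[0,c)\stm A|.
\end{equation}

\subsection{The interval $[c,l)$}
Let $c_0:=c$. As long as $c_i<l$, choose $c_{i+1}\in[c_i+1,l]$ so that the
density
  $$ \alpha_i:=\frac{|A\cap[c_i,c_{i+1})|}{c_{i+1}-c_i} $$
is as small as possible. This splits $[c,l)$ into the intervals
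$I_i:=[c_i,c_{i+1})$. We have $\alpha_0\ge1/m$ by the choice of $c$, and
$\alpha_{i+1}\ge\alpha_i$, as otherwise the density of $A$ in
$I_i\cup I_{i+1}$ would be less than $\alpha_i$.

Fix $i$, and let now $B:=(A-c_i)\cap\N$. Then $B(u)\ge\alpha_iu\ge u/m$ for
$1\le u\le|I_i|$; in particular, $0\in B$. By \eqref{e:theta},
Corollary~\ref{c:sub} applies with $T=|I_i|$ and
$\varphi(u)=(\theta+(1-\theta)\alpha_i)u$. Since $c_i+W+B\seq(h+1)A$, we
conclude that
  $$ |(h+1)A\cap I_i|\ge(\theta+(1-\theta)\alpha_i)\,|I_i|
                                   =|A\cap I_i|+\theta\,|I_i\stm A|. $$
Adding these inequalities to \eqref{e:first} proves Lemma~\ref{l:stair}.

\subsection{Conclusion}
The multiples of $l$ in $[0,ml]$ belong to $mA$. Any other $g\in[0,ml]$ can
be written as $g=h'l+t$ with $h'\in[0,m-1]$ and $t\in[1,l-1]$. Let
$h:=m-1-h'$ and
\begin{align*}
  K  &:= \big(hA\cap[0,t)\big)\cup\big((h+1)A\cap[t,l)\big), \\
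  K' &:= \big(h'A'\cap[0,l-t)\big)\cup\big((h'+1)A'\cap[l-t,l)\big).
\end{align*}
We apply Lemma~\ref{l:stair} to $A,h,t$ and to $A',h',l-t$. Since
$|A'\cap[l-t,l)|=|A\cap[1,t]|$, this gives
  $$ |K|+|K'|\ge2+|A\cap[t,l)|+|A\cap[1,t]|+(l+1-n)\ge l+1. $$
Hence there are $v\in K$ and $v'\in K'$ with $v-v'\equiv t\pmod l$. If
$v\ge t$, then $v'=v-t<l-t$, and
  $$ g=v+(h'l-v')\in(h+1)A+h'A=mA. $$
If $v<t$, then $v'=v-t+l\ge l-t$, and
  $$ g=v+\big((h'+1)l-v'\big)\in hA+(h'+1)A=mA. $$
Thus $mA=[0,ml]$, and Theorem~\ref{t:two} is proved.

\end{document}
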